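\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BV}{\mathbf{V}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ay}{\mathbf{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Real regulator 0-loci via positivity]{Finiteness of real regulator 0-loci via positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

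\begin{document}

\begin{abstract}
Acu\~na, Akman and Kerr proved finiteness theorems for the $\RR$-split locus of the normal functions that arise from $K_2$ of families of curves, in particular from tempered Laurent polynomials. We give a short proof of these theorems which uses no o-minimality, real analytic geometry, or monodromy weight filtrations. Starting from the nilpotent orbit theorem, one inequality for the polarization shows that the $\RR$-split locus is always a complex algebraic set, along which the normal function is locally constant.
\end{abstract}
\maketitle

\section{Introduction}

The regulator turns an algebraic $K_2$-class on a family of compact Riemann surfaces into a transcendental object, a higher normal function, whose values are extensions of mixed Hodge structures. On a fiber where the class is torsion, the extension splits over $\QQ$, and therefore over $\RR$. Splitting over $\RR$ is only a real analytic condition, and the base is usually not compact, so it is far from clear that the resulting locus has finitely many components.

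Acu\~na, Akman and Kerr \cite{AAK} showed that under natural hypotheses this locus is a finite set. This confirmed a case of the Zilber--Pink conjecture, as well as a conjecture of Guilloux and March\'e \cite{GM} on exact polynomials. Their proof treats curves and higher-dimensional bases separately, and distinguishes several kinds of boundary points. The purpose of this note is to replace these arguments by a single elementary one, which also gives a stronger result.

\subsection{Statement of results}

Throughout, $S$ is a smooth connected complex quasi-projective variety of dimension $d$. On it we fix an integral variation of Hodge structure $\BV$ of weight one, with polarization $Q$, holomorphic bundle $\cV$, and only nonzero Hodge numbers $h^{1,0}=h^{0,1}=g$. Let $R$ be an admissible normal function for $\BV(2)$, that is, an admissible extension
\begin{equation}\label{ext}
0\to \BV\to \BE\overset{\ve}{\to}\ZZ(-2)_S\to 0
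\end{equation}
of integral variations of mixed Hodge structure \cite{SZ,Ka}. We call $R$ \emph{nontorsion} if \eqref{ext} does not split over $\QQ$. The derivative $\nabla R$ is a bundle map $TS\to\cF^1\cV$.

Write $Z_\QQ(R)\subseteq Z_\RR(R)$ for the sets of points at which the fiber of \eqref{ext} splits over $\QQ$, respectively over $\RR$. The first is the torsion locus of $R$, and the second is the 0-locus of the real regulator $\mathrm{Im}(R)$. Here are the two main theorems of \cite{AAK}.

\begin{thm}[Acu\~na--Akman--Kerr]\label{T1}
If $d=1$ and $R$ is nontorsion, then $Z_\QQ(R)$ is finite. If in addition $\BV$ has no nonzero global flat section, then $Z_\RR(R)$ is finite.
\end{thm}

\begin{thm}[Acu\~na--Akman--Kerr]\label{T2}
If $d\leq g$ and $\nabla R$ has rank $d$ throughout $S$, then $Z_\RR(R)$ and $Z_\QQ(R)$ are finite.
\end{thm}

We deduce both from the next statement, in which nothing is assumed about $d$, the rank of $\nabla R$, or the fixed part of $\BV$.

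\begin{thm}\label{T3}
The set $Z_\RR(R)$ is Zariski closed in $S$, and $R$ is locally constant along it with respect to a flat frame. The set $Z_\QQ(R)$ is a union of connected components of $Z_\RR(R)$.
\end{thm}

In particular $Z_\QQ(R)$ always has finitely many irreducible components, as predicted in \cite[\S1.3]{AAK} on the basis of the Zilber--Pink conjecture.

The motivating examples are the following. Let $P\subset\RR^2$ be a convex lattice polygon with interior lattice points $m_1,\dots,m_g$. Let $F_0(x_1,x_2)$ be a Laurent polynomial with Newton polygon $P$ which is \emph{tempered} \cite{RV}, meaning that its edge polynomials are cyclotomic. Put
\[
F_a=F_0+a_1x^{m_1}+\dots+a_gx^{m_g}.
\]
The equation $F_a=0$ defines a curve $C_a$ in the toric surface of $P$, with affine part $C_a^*\subset(\CC^*)^2$. Take for $S$ the set of $a\in\CC^g$ for which $C_a$ is smooth. For a fixed integer $\kappa\geq 1$, the symbol $\kappa\{-x_1,-x_2\}$ extends to a family of classes $\xi_a\in \mathrm{CH}^2(C_a,2)$. Their regulators form an admissible normal function $R$, with $\BV_a=H^1(C_a)$; see \cite[\S\S3--4]{DK} and \cite[App.~A]{DKS}.

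\begin{cor}[Acu\~na--Akman--Kerr]\label{C4}
For a tempered family, $Z_\RR(R)$ is finite. Hence only finitely many of the classes $\xi_a$, $a\in S$, are torsion.
\end{cor}

The polynomials $F_a$ with $a\in Z_\RR(R)$ are the \emph{exact} ones of \cite{GM}. They include all members of the family over $S$ that divide an $A$-polynomial \cite{CCGLS,GM}.

\subsection{Outline of the paper}

The extension \eqref{ext} has a distinguished holomorphic section $e$, and $Z_\RR(R)$ is the set where $e$ is real. In \S\ref{S2} we use this description to reduce the three theorems to a claim on a polydisk.

The idea behind the claim can be seen on a disk without monodromy. Suppose that $e(0)$ is real and that $e(t)-e(0)=t^kv+\cdots$ with $v\neq0$. Transversality puts $v$ in $\cF^1$, where the form $h(v)=\ay Q(v,\bar v)$ is positive. But $h$ vanishes on real vectors, so $e(t)$ is not real for small $t\neq 0$. In \S\ref{S3} we show that this argument survives in general. Monodromy only adds \emph{nonnegative} terms to $h$, and in several variables one restricts to a suitable holomorphic arc. Corollary \ref{C4} is derived in \S\ref{S4}, and the classical lemma which supplies the arc is proved in Appendix \ref{AA}.

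\subsection{Relation to other works}

We begin with the same standard reductions as \cite{AAK}: a finite cover, a normal crossing compactification, and the monodromy and nilpotent orbit theorems \cite{Sc}. From there, \cite{AAK} uses the theorem of the fixed part, stratification and resolution of real analytic sets \cite{BM}, the Cattani--Kaplan theorem on monodromy cones \cite{CK}, and the o-minimality of $\RR_{\mathrm{an,exp}}$ \cite{vdDM}. We use only Chow's theorem and Appendix \ref{AA} in their place.

One could also shorten \cite{AAK} by leaning harder on tame geometry. The set $Z_\RR(R)$ is definable in $\RR_{\mathrm{an,exp}}$ (compare \cite{BBKT}), and a discrete definable set is finite. That route leaves all of the finiteness to the o-minimality theorem, which turns out to be unnecessary.

The closest precursor of our local claim is \cite[Thm.~A.1]{AAK}. It converts real zeroes into complex ones when there is no monodromy, by means of an embedded resolution and a matrix differential equation. The plan of extracting an invariant limit class from a sequence of special points, and then writing down holomorphic equations, comes from Cattani--Deligne--Kaplan \cite{CDK} and from Brosnan--Pearlstein \cite{BP}, who proved that the \emph{integral} 0-locus of any admissible normal function is algebraic. We use none of their results. The comparison of secants with tangents along analytic arcs is a familiar device from singularity theory; cf.~\cite{Wh}.

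As for notation, $\ay=\sqrt{-1}$, and $\Delta$ is a disk about $0$ which we shrink as needed.

\section{Reduction to a polydisk}\label{S2}

\subsection{Preliminaries}

Let $\cE$ be the holomorphic bundle of $\BE$, and identify the lattice of $\ZZ(-2)$ with $\ZZ$. Since $\cF^2\cV=0$, the map $\ve\colon\cF^2\cE\to\cO_S$ is an isomorphism. Let $e$ be the holomorphic section of $\cF^2\cE$ with $\ve(e)=1$. Up to a nonzero real factor, $R$ is represented locally by the difference between $e$ and a flat integral lift of $1$. A splitting of a fiber of \eqref{ext} must send $1$ to $e$, so
\[
Z_\RR(R)=\{s\mid e(s)\text{ is real}\},\qquad Z_\QQ(R)=\{s\mid e(s)\text{ is rational}\}.
\]
Moreover $\nabla R$ is a constant multiple of $\nabla e$, which takes values in $\cF^1\cV$ by Griffiths transversality.

Granting Theorem \ref{T3} for the moment, we obtain the other two.

\begin{proof}[Proof of Theorem \ref{T2}]
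The map $\nabla R$ is injective and kills the tangent space of $Z_\RR(R)$ at any smooth point. So this algebraic set has no component of positive dimension, and is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $Z_\RR(R)$ is finite we are done. Otherwise it is all of $S$, and $e$ is a global flat real section. As $R$ is nontorsion, $e$ is not rational; being flat, it is rational at no point, so $Z_\QQ(R)=\emptyset$. Now the conditions that a vector be monodromy invariant and map to $1$ under $\ve$ are linear equations over $\QQ$. They have the real solution $e$, hence a rational solution $e'$. Then $e-e'$ is a nonzero global flat section of $\BV$, which the second hypothesis excludes.
\end{proof}

\subsection{Compactification}

Suppose first that $S$ has a smooth projective compactification $\overline S$ whose boundary is a normal crossing divisor with unipotent local monodromies. Every point of $\overline S$ is then the center of a coordinate polydisk $\Delta^d$ with
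\[
U:=\Delta^d\cap S=(\Delta^*)^c\times\Delta^{d-c},\qquad 0\leq c\leq d.
\]
In \S\ref{S3} we prove the following.

\begin{claim}\label{CL}
After shrinking $\Delta$, we have $Z_\RR(R)\cap U=A\cap U$ for a complex analytic subset $A$ of $\Delta^d$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{T3}]
The closure of $A\cap U$ in $\Delta^d$ is the union of the irreducible components of $A$ that meet $U$. So in the situation just described, the closure of $Z_\RR(R)$ in $\overline S$ is complex analytic, hence algebraic by Chow's theorem. As $Z_\RR(R)$ is closed in $S$, it is Zariski closed.

In general, pass to a connected finite \'etale cover on which the lattice of $\BV$ is constant modulo $3$. This cover is quasi-projective by the Riemann existence theorem, and has a normal crossing compactification by \cite{Hi}. Every eigenvalue $\zeta$ of a local monodromy of $\BV$ is a root of unity \cite[Lemma 4.5]{Sc}. Thus $(\zeta-1)/3$ is an algebraic integer whose conjugates all have modulus less than $1$, and $\zeta=1$. So the local monodromies of $\BV$, and hence of $\BE$, are unipotent. The preimage of $Z_\RR(R)$ in the cover is therefore Zariski closed, and so is its image $Z_\RR(R)$.

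Finally, in a real flat frame the coordinates of $e$ are holomorphic functions taking real values on the complex analytic set $Z_\RR(R)$. They are therefore locally constant on it. In particular $Z_\QQ(R)$ is open and closed in $Z_\RR(R)$.
\end{proof}

\section{The asymptotic argument}\label{S3}

In this section we prove Claim \ref{CL}. The indices $i,j$ run from $1$ to $c$. We allow $c=0$, and any of the monodromies may be trivial.

\subsection{The normal form}

Trivialize $\BV\subset\BE$ by flat sections on the universal cover of $U$. Denote the fibers by $V\subset E$; these are complex vector spaces with real structures. Put $\ell_j=\frac{1}{2\pi\ay}\log z_j$. Let $N_j$ be the monodromy logarithms, with signs chosen so that $\ell_j\mapsto\ell_j+1$ moves the Hodge filtration by $\exp(N_j)$. They are real and commute, they map $E$ into $V$, and on $V$ they satisfy $Q(N_jv,w)=-Q(v,N_jw)$. Set
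\[
\gamma=\exp\Bigl(\sum_j\ell_jN_j\Bigr),\qquad \Phi=\gamma^{-1}\cF^1\cV,\qquad \psi=\gamma^{-1}e .
\]
Then $\Phi(z)\subset V$ and $\psi(z)\in E$ are single-valued and holomorphic on $U$. To evaluate $\gamma$ or $e$ at a point we take $0\leq\arg z_j<2\pi$. The Hermitian form $h(v)=\ay Q(v,\bar v)$ on $V$ is positive definite on the fibers of $\cF^1\cV$, and vanishes on real vectors because $Q$ is alternating.

We need three standard facts.
\begin{enumerate}[label=(H\arabic*),leftmargin=1.2cm]
\item $N_iN_jV=0$ for all $i,j$.
\item $\Phi$ extends to a holomorphic map from $\Delta^d$ to the Grassmannian of Lagrangian subspaces of $V$, and $h$ is positive definite on $\exp(\ay\sum_j y_jN_j)\Phi(0)$ whenever all $y_j\in\RR$ are sufficiently large.
\item $\psi$ extends holomorphically to $\Delta^d$.
\end{enumerate}
For (H1), the monodromy theorem \cite[Thm.~6.1]{Sc}, applied to punctured disks in $U$, says that $N_i$, $N_j$ and $N_i+N_j$ have square zero on $V$. Statement (H2) is the nilpotent orbit theorem \cite[Thm.~4.12]{Sc}. On a punctured disk, (H3) is part of the definition of admissibility: $\cF^2\cE$ extends to a subbundle of the canonical extension which still maps onto $\cO_\Delta$ under $\ve$. Applying this to the disks on which only $z_j$ varies shows that the Laurent series of $\psi$ has no negative powers of $z_j$, which gives (H3) in general.

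Since $e=\gamma\psi$, transversality says that on $U$
\begin{equation}\label{tr}
d\psi+\sum_j N_j\psi\,\frac{dz_j}{2\pi\ay z_j}\quad\text{takes values in }\Phi(z).
\end{equation}
Contracting with $z_j\partial/\partial z_j$ and using continuity, we get
\begin{equation}\label{res}
N_j\psi(z)\in\Phi(z)\quad\text{whenever }z_j=0.
\end{equation}

\subsection{Positivity}

Let $K=\{v\in V\mid N_jv=0\text{ for all }j\}$, and put $b_j(v)=2Q(v,N_j\bar v)$. This is a Hermitian form on $V$ with radical $\ker(N_j|_V)$. By (H1), for $v\in V$ and $\tau_j\in\CC$ we have
\begin{equation}\label{hh}
h\Bigl(\exp\bigl({\textstyle\sum_j}\tau_jN_j\bigr)v\Bigr)=h(v)+\sum_j\mathrm{Im}(\tau_j)\,b_j(v).
\end{equation}
The first lemma collects well-known properties of degenerations in weight one.

\begin{lem}\label{L1}
\textup{(i)} The form $h$ is positive definite on $\Phi(0)\cap K$.

\textup{(ii)} $\Phi(0)\cap N_jV=0$.

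\textup{(iii)} $b_j(v)\geq0$ for all $v\in V$, with equality only if $N_jv=0$.
\end{lem}

\begin{proof}
Part (i) follows from (H2), since $\exp(\ay\sum_j y_jN_j)$ is the identity on $K$. By (H1), $N_jV$ lies in $K$ and $h$ vanishes on it, so (i) implies (ii).

Taking $Q$-orthogonal complements in (ii) gives $V=\Phi(0)+\ker(N_j|_V)$. So it suffices to check $b_j\geq 0$ on $\Phi(0)$. There $h+\sum_iy_ib_i\geq0$ for all large $y_i$, by (H2) and \eqref{hh}, and we let $y_j$ alone tend to infinity. A semidefinite form vanishes only on its radical, which completes (iii).
\end{proof}

\begin{lem}\label{L2}
Let $p_n\in U$ tend to $0$, and let $v_n\in V$ tend to $v$. Suppose that every $\gamma(p_n)v_n$ is real. Then $v\in K$, and $v\notin\Phi(0)$ unless $v=0$.
\end{lem}

\begin{proof}
By \eqref{hh},
\[
0=h(\gamma(p_n)v_n)=h(v_n)+\sum_j\mathrm{Im}(\ell_j(p_n))\,b_j(v_n).
\]
Here $h(v_n)$ is bounded, $b_j(v_n)\geq0$, and $\mathrm{Im}(\ell_j(p_n))\to+\infty$. Hence $h(v)\leq0$ and all $b_j(v)=0$. Now apply parts (iii) and (i) of Lemma \ref{L1}.
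\end{proof}

\subsection{The equations of the 0-locus}

Write $Z=Z_\RR(R)\cap U$. If $0$ is not in the closure of $Z$, then Claim \ref{CL} holds with $A=\emptyset$. So let $p_n\in Z$ tend to $0$. Put
\[
\psi_0=\psi(0),\qquad \vf=\psi-\psi_0 .
\]
Since $\ve(\psi)=1$, the holomorphic map $\vf$ takes values in $V$. We show in three steps that the claim holds with $A=\{\vf=0\}$.

\medskip\noindent\emph{Step 1: $N_j\psi_0=0$ for all $j$.}
The vectors $v_n=N_j\psi(p_n)\in V$ tend to $N_j\psi_0$, which lies in $\Phi(0)$ by \eqref{res}. As $\gamma(p_n)v_n=N_je(p_n)$ is real, Lemma \ref{L2} gives $N_j\psi_0=0$. Together with (H1), this yields
\begin{equation}\label{ee}
e=\psi_0+\gamma\vf=\psi_0+\vf+\sum_j\ell_jN_j\vf .
\end{equation}

\medskip\noindent\emph{Step 2: $\psi_0$ is real.}
By Lemma \ref{L1}(ii) and continuity, we may assume that $\Phi(z)\cap N_jV=0$ for all $z\in\Delta^d$. When $z_j=0$, the vector $N_j\vf(z)=N_j\psi(z)$ lies in this intersection by \eqref{res}. Hence $N_j\vf$ is divisible by $z_j$. Since $z_j\ell_j\to0$, formula \eqref{ee} shows that the real vectors $e(p_n)$ tend to $\psi_0$. So $\psi_0$ is real, and \eqref{ee} gives $A\cap U\subseteq Z$.

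\medskip\noindent\emph{Step 3: $Z\subseteq A$ near $0$.}
If not, we may choose the $p_n$ so that $\lambda_n:=\|\vf(p_n)\|\neq0$, for a fixed norm on $V$, and so that the unit vectors $v_n=\vf(p_n)/\lambda_n$ converge to some $v$. By \eqref{ee} and Step 2, $\gamma(p_n)v_n=(e(p_n)-\psi_0)/\lambda_n$ is real. Lemma \ref{L2} now gives
\begin{equation}\label{vv}
v\in K\qquad\text{and}\qquad v\notin\Phi(0).
\end{equation}

The points $(p_n,\lambda_n,v_n)$ lie on the complex analytic set
\[
X=\{(z,\lambda,w)\in\Delta^d\times\CC\times V\mid\vf(z)=\lambda w\}.
\]
They tend to $(0,0,v)$, and the function $f=\lambda z_1\cdots z_c$ vanishes at none of them. By Lemma \ref{LA}, there is a holomorphic arc $(z(t),\lambda(t),w(t))$ in $X$ which starts at $(0,0,v)$ and has $f\neq0$ for $t\neq0$. Along it, $\psi=\psi_0+\lambda w$. Pull back \eqref{tr} to the arc, contract with $t\,d/dt$, and divide by $\lambda$. As $N_j\psi_0=0$, the result is
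\[
\frac{t\lambda'}{\lambda}\,w+tw'+\frac{1}{2\pi\ay}\sum_j\frac{tz_j'}{z_j}\,N_jw\;\in\;\Phi(z(t))\qquad(t\neq0).
\]
As $t\to0$, the quotients $t\lambda'/\lambda$ and $tz_j'/z_j$ tend to the orders of vanishing of $\lambda$ and $z_j$, while $N_jw\to N_jv=0$. In the limit we get $kv\in\Phi(0)$, where $k=\mathrm{ord}_0(\lambda)\geq1$. This contradicts \eqref{vv}, and Claim \ref{CL} is proved. \qed

\section{Application to tempered families}\label{S4}

In a tempered family we have $d=g$, so Corollary \ref{C4} follows from Theorem \ref{T2} and the proposition below. This is the familiar residue computation, given in \cite[\S5]{AAK}; we include a proof for completeness.

\begin{prop}
For a tempered family, $\nabla R$ has rank $g$ at every $a\in S$.
\end{prop}

\begin{proof}
Put $\omega=\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}$. The regulator of $\{-x_1,-x_2\}$ is represented by a current on $(\CC^*)^2$ whose differential is $\omega$, modulo a current with periods in $\ZZ(2)$ \cite{DK,DKS}. So if a $1$-cycle $\sigma_a\subset C_a^*$ moves with $a$, then the period $\langle R(a),\sigma_a\rangle$ changes by $\kappa$ times the integral of $\omega$ over the chain swept out.

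Let only $a_j$ vary, and let $\eta$ be the velocity field of $\sigma_a$. Differentiating the equation $F_a=0$ gives $dF_a(\eta)=-x^{m_j}$. Locally along the smooth curve $C_a^*$ we can write $\omega=dF_a\wedge\rho$, and the restriction of $\rho$ to the curve is the residue of $\omega/F_a$. Therefore
\[
\frac{\partial}{\partial a_j}\langle R(a),\sigma_a\rangle=\kappa\int_{\sigma_a}\iota_\eta\omega=-\kappa\int_{\sigma_a}\mu_j,
\qquad \mu_j:=\mathrm{Res}_{C_a}\frac{x^{m_j}\omega}{F_a}.
\]
By adjunction on the toric surface, the forms $\mu_1,\dots,\mu_g$ attached to the interior lattice points of $P$ are a basis of $H^0(C_a,\Omega^1)$; see \cite{Ba}. Since $H_1(C_a^*)\to H_1(C_a)$ is surjective, the formula says that $\nabla_{\partial/\partial a_j}R=-\kappa[\mu_j]$. These $g$ classes are independent.
\end{proof}

\appendix
\section{Holomorphic curve selection}\label{AA}

The following lemma is classical. Its proof uses only the dimension theory of complex analytic germs and the Puiseux parametrization of a curve, for which see \cite{Ch}.

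\begin{lem}\label{LA}
Let $X$ be a complex analytic subset of an open set in $\CC^n$, and let $f$ be holomorphic on that open set. Suppose that $p\in X$ is a zero of $f$ and a limit of points of $X$ where $f\neq0$. Then there is a holomorphic map $\alpha\colon\Delta\to X$ with $\alpha(0)=p$ and $f(\alpha(t))\neq0$ for $t\neq0$.
\end{lem}

\begin{proof}
On some irreducible component of the germ $(X,p)$ we have $f\not\equiv0$. Among all irreducible germs $Y\subseteq(X,p)$ with $f|_Y\not\equiv0$, choose one of least dimension $r$. Since $f(p)=0$, we have $r\geq1$.

Suppose that $r\geq2$. The finitely many components of the germ $Y\cap\{f=0\}$ have dimension $r-1\geq1$, so some hyperplane $H$ through $p$ contains none of them. Any component of $Y\cap H$ has dimension $r-1$, so $f$ vanishes on it by minimality. It is then a component of $Y\cap\{f=0\}$ contained in $H$, a contradiction.

Thus $Y$ is an irreducible curve germ, and we take for $\alpha$ its Puiseux parametrization on a small disk.
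\end{proof}

\end{document}
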